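\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,theorem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\newcommand{\sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Eg}{\mathcal{E}_g}
\newcommand{\Sg}{\mathcal{S}_g}

\title{Multiplicity of half-harmonic maps from two intervals into the circle via a winding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hyder and Martinazzi proved that two sufficiently close intervals carry arbitrarily many half-harmonic maps into the circle with given exterior data of energy less than $2\pi$. We give a short and elementary proof of this theorem. Below the energy $2\pi$ the Poisson extension of a circle-valued map has no zeros. Its winding number along the vertical half-line between the intervals, relative to the exterior datum, is locally constant in $L^1$, so the direct method applies to each value of this number. No degree-jump estimate is needed, and the required closeness of the intervals is explicit.
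\end{abstract}

\section{Introduction}

For a measurable function $u:\R\to\C$ let
\begin{equation}\label{energy}
E(u):=\frac1{2\pi}\int_\R\int_\R\frac{|u(x)-u(\xi)|^2}{(x-\xi)^2}\,dx\,d\xi .
\end{equation}
We write $\dot H^{\frac12}(\R,\C)$ for the space of functions with $E(u)<\infty$, and $\dot H^{\frac12}(\R,\sph^1)$ for those among them with $|u|=1$ a.e. The Poisson extension of $u$ to the upper half-plane $\C_+$ is
$$\tilde u(x+iy):=\int_\R P_y(x-\xi)u(\xi)\,d\xi,\qquad P_y(x):=\frac{y}{\pi(x^2+y^2)},$$
and one has the classical identities
\begin{equation}\label{extension}
E(u)=\|(-\Delta)^{\frac14}u\|_{L^2(\R)}^2=\int_{\C_+}|\nabla\tilde u|^2\,dx\,dy .
\end{equation}
Following \cite{DLR,MS}, a map $u\in\dot H^{\frac12}(\R,\sph^1)$ is called half-harmonic in an open set $\Omega\subset\R$ if
\begin{equation}\label{critical}
\frac{d}{dt}\bigg|_{t=0}E\left(\frac{u+t\phi}{|u+t\phi|}\right)=0
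\end{equation}
for every bounded $\phi\in\dot H^{\frac12}(\R,\C)$ with compact support in $\Omega$. This is the weak form of the equation $(-\Delta)^{\frac12}u\perp T_u\sph^1$ in $\Omega$.

\subsection{Non-constancy and multiplicity results}

Lemaire \cite{Lem} showed that a harmonic map on a disk with constant boundary values is constant, and that this fails on annuli. Hyder and Martinazzi found half-harmonic versions of both facts. For the circle, the first one reads as follows.

\begin{thmx}[\cite{HM1}]\label{thmA}
A map $u\in\dot H^{\frac12}(\R,\sph^1)$ which is half-harmonic in $(-1,1)$ and constant outside $(-1,1)$ is constant on $\R$.
\end{thmx}

In the second one the annulus is replaced by
$$\Omega_a:=(-1,-a)\cup(a,1),\qquad 0<a<1 .$$
Our purpose is to give a simpler proof of this second result and of its extension to non-constant data, namely of Theorems 1.1 and 1.2 of \cite{HM2}. We state them in the slightly more precise form that our argument gives.

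\begin{thm}\label{thmconst}
Let $k\ge1$ be an integer and let $0<a\le e^{-20k^2}$. Then at least $2k$ distinct non-constant maps in $\dot H^{\frac12}(\R,\sph^1)$ are half-harmonic in $\Omega_a$ and equal to $1$ outside $\Omega_a$.
\end{thm}

\begin{thm}\label{thmmain}
Given an integer $k\ge1$ and $\Lambda\in[0,2\pi)$, set
\begin{equation}\label{a0}
\ve:=1-\sqrt{\frac{\Lambda}{2\pi}}\in(0,1],\qquad a_0:=\exp\left(-\frac{20k^2}{\ve^2}\right).
\end{equation}
Let $0<a\le a_0$ and let $g\in\dot H^{\frac12}(\R,\sph^1)$ satisfy $E(g)\le\Lambda$. Then there are $2k+1$ distinct maps $u_{-k},\dots,u_k\in\dot H^{\frac12}(\R,\sph^1)$, half-harmonic in $\Omega_a$ and equal to $g$ outside $\Omega_a$. Each of them satisfies $E(u_j)<2\pi$ and $\deg(u_j)=0$.
\end{thm}

The value of $a_0$ used in \cite{HM2} is at most $\exp(-e^{2\pi k})$; the improvement comes from the choice of test functions. The statements in \cite{HM2} list only the indices $j\ge0$, but the negative ones could be added there in the same way. We do not address the results of \cite{HM2} on a single interval.

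\subsection{The method and related work}

The proof in \cite{HM2} attaches a degree to each of the two intervals. It requires the additivity of the $H^{\frac12}$-degree under products, the boundedness of the operators that cut a map off to one interval, and a localized version of the estimate of \cite{HM1} on the energy lost when the degree jumps in a weak limit. The test functions have a $\log\log$ profile, whose energy is estimated region by region.

We use instead the winding number of the single continuous loop
$$y\longmapsto \frac{\tilde u(iy)}{\tilde g(iy)},\qquad 0\le y\le\infty .$$
Below the energy $2\pi$ this loop avoids the origin. It depends on $u$ only through integrals against uniformly bounded kernels, so its winding number passes to $L^1$-limits. There are therefore no jumps to estimate, and the degree theory of discontinuous maps plays no role in the construction.

Several ingredients come from earlier work. From \cite{HM2} we keep the plan of minimizing below $2\pi$ under a topological constraint, and the use of test functions obtained by multiplying $g$ by a slowly turning even phase. Lemma \ref{lemlower} is Poincar\'e's inequality on the circle after a M\"obius change of variables. It bounds the Garsia norm (see \cite[Ch.~VI]{Gar}) by the Dirichlet integral, and we claim no novelty for it. Harmonic extensions and M\"obius maps are used in a closely related way to control circle-valued maps in \cite{BMRS,Mir}. Reading topological information from averages is the basic idea of Brezis and Nirenberg \cite{BN}. Finally, dividing a sublevel set into weakly stable topological classes in order to find local minimizers is familiar from Ginzburg--Landau theory, see \cite{RS,Alm,BR}.

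\medskip

Apart from elementary analysis, we use three standard facts.
\begin{itemize}
\item[(a)] Dirichlet's principle: if $F$ is Lipschitz on $\overline{\C_+}$ and constant outside a bounded set, then $E(F|_\R)\le\int_{\C_+}|\nabla F|^2\,dx\,dy$ (compare \eqref{extension}).
\item[(b)] The embedding of $H^{\frac12}((-1,1))$ into $L^2((-1,1))$ is compact, see \cite[Thm.~7.1]{DPV}.
\item[(c)] The degree of $u\in\dot H^{\frac12}(\R,\sph^1)$ is an integer, and $2\pi|\deg(u)|\le E(u)$, see \cite{BN} or \cite[Sec.~2]{HM1}.
\end{itemize}
Fact (c) serves only to pass from $E(u_j)<2\pi$ to $\deg(u_j)=0$.

\section{A winding number below the energy $2\pi$}

\subsection{A lower bound for the Poisson extension}

\begin{lem}\label{lemlower}
For every $u\in\dot H^{\frac12}(\R,\sph^1)$ and every $y>0$,
$$|\tilde u(iy)|^2\ge1-\frac{E(u)}{2\pi}.$$
\end{lem}

\begin{proof}
The substitution $x=y\tan\frac\theta2$, $\xi=y\tan\frac\tau2$, with $\theta,\tau\in(-\pi,\pi)$, gives
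$$P_y(x)\,dx=\frac{d\theta}{2\pi},\qquad \frac{dx\,d\xi}{(x-\xi)^2}=\frac{d\theta\,d\tau}{|e^{i\theta}-e^{i\tau}|^2}.$$
Expand $u(y\tan\frac\theta2)=\sum_{n\in\Z}c_ne^{in\theta}$. Then $c_0=\tilde u(iy)$, and $\sum_n|c_n|^2=1$ because $|u|=1$. Writing $\tau=\theta+h$ and applying Parseval's identity in $\theta$, we get
$$E(u)=\sum_{n\ne0}|c_n|^2\int_{-\pi}^{\pi}\left|\frac{e^{inh}-1}{e^{ih}-1}\right|^2dh
=2\pi\sum_{n\ne0}|n||c_n|^2\ge2\pi\left(1-|c_0|^2\right),$$
where the integral is computed by expanding the quotient as a geometric sum with $|n|$ terms.
\end{proof}

\subsection{The winding number and its stability}

By a loop we mean a continuous map $\alpha:[0,\infty]\to\C$ with $\alpha(0)=\alpha(\infty)$. We shall use Rouch\'e's principle: two loops $\alpha,\beta$ with $|\beta-\alpha|<|\alpha|$ everywhere have the same winding number around $0$, since the linear homotopy between them avoids $0$.

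Fix $a\in(0,1)$ and $g\in\dot H^{\frac12}(\R,\sph^1)$ with $E(g)<2\pi$, and set
$$\Eg:=\{u\in\dot H^{\frac12}(\R,\sph^1):u=g\text{ in }\R\setminus\Omega_a\},\qquad
\Sg:=\{u\in\Eg:E(u)<2\pi\}.$$
For $u,v\in\Eg$ the difference $v-u$ vanishes on $(-a,a)$ and is integrable. Hence
\begin{equation}\label{kernel}
|\tilde v(iy)-\tilde u(iy)|\le\frac{y}{\pi(a^2+y^2)}\|v-u\|_{L^1}\le\frac{\|v-u\|_{L^1}}{2\pi a}.
\end{equation}
Let $u\in\Sg$. By Lemma \ref{lemlower}, both $|\tilde u(iy)|$ and $|\tilde g(iy)|$ are bounded away from $0$. The first inequality in \eqref{kernel} shows that $\tilde u(iy)-\tilde g(iy)\to0$ as $y\to0$ and as $y\to\infty$. Therefore
$$\gamma_u(y):=\frac{\tilde u(iy)}{\tilde g(iy)}\quad\text{for }0<y<\infty,\qquad \gamma_u(0):=\gamma_u(\infty):=1,$$
is a loop in $\C\setminus\{0\}$.

\begin{defn}
For $u\in\Sg$ we denote by $w(u)\in\Z$ the winding number of $\gamma_u$ around $0$.
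\end{defn}

\begin{lem}\label{lemstable}
For every $u\in\Sg$ there is $\delta>0$ such that $w(v)=w(u)$ for all $v\in\Sg$ with $\|v-u\|_{L^1}<\delta$.
\end{lem}

\begin{proof}
Take $\delta:=2\pi a\sqrt{1-E(u)/(2\pi)}$. By \eqref{kernel} and Lemma \ref{lemlower} we have $|\tilde v(iy)-\tilde u(iy)|<|\tilde u(iy)|$ for all $y>0$. Thus $|\gamma_v-\gamma_u|<|\gamma_u|$ on $[0,\infty]$, and Rouch\'e's principle applies.
\end{proof}

\section{Proof of Theorems \ref{thmconst} and \ref{thmmain}}

To deduce Theorem \ref{thmconst}, apply Theorem \ref{thmmain} with $g\equiv1$ and $\Lambda=0$. The only constant map with these exterior values is $1$, so at least $2k$ of the maps $u_j$ are non-constant.

From now on $k,\Lambda,\ve,a,g$ are as in Theorem \ref{thmmain}. We first check that the classes in which we shall minimize are not empty.

\begin{lem}\label{lemtest}
For every integer $j$ with $|j|\le k$ there is $v_j\in\Sg$ with $w(v_j)=j$.
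\end{lem}

\begin{proof}
Set $L:=\log(1/a)$, so that $L\ge20k^2/\ve^2$, and define
$$\psi(r):=\begin{cases}0,&0\le r\le a,\\ L^{-1}\log(r/a),&a\le r\le1,\\ 1,&r\ge1,\end{cases}
\qquad v_j(x):=g(x)\,e^{2\pi ij\psi(|x|)}.$$
Then $|v_j|=1$, and $v_j=g$ outside $\Omega_a$.

We begin with the energy. Fact (a), applied to $F(z)=\psi(|z|)$, gives
$$E\big(\psi(|\cdot|)\big)\le\pi\int_a^1\psi'(r)^2\,r\,dr=\frac\pi L.$$
Since $|v_j(x)-v_j(\xi)|\le|g(x)-g(\xi)|+2\pi k\,\big|\psi(|x|)-\psi(|\xi|)\big|$, Minkowski's inequality and $2\pi^2<20$ yield
$$\sqrt{E(v_j)}\le\sqrt\Lambda+2\pi k\sqrt{\frac\pi L}<\sqrt\Lambda+\ve\sqrt{2\pi}=\sqrt{2\pi}.$$
Hence $v_j\in\Sg$.

To compute $w(v_j)$, we compare $\gamma_{v_j}$ with the loop $\alpha(y):=e^{2\pi ij\psi(y)}$, whose winding number is $j$. We have $|\psi(r)-\psi(y)|\le L^{-1}|\log(r/y)|$ for $r,y>0$. Therefore, for every $y>0$,
\begin{align*}
|\tilde v_j(iy)-\tilde g(iy)\alpha(y)|
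&=\left|\int_\R P_y(x)g(x)\big(\alpha(|x|)-\alpha(y)\big)\,dx\right|\\
&\le\frac{2\pi k}{L}\int_\R P_y(x)\left|\log\frac{|x|}{y}\right|dx
=\frac{8k}{L}\int_0^1\frac{|\log t|}{1+t^2}\,dt\le\frac{8k}{L}<\ve .
\end{align*}
Here we substituted $|x|=yt$, and used the symmetry $t\mapsto1/t$ and $\int_0^1|\log t|\,dt=1$. On the other hand, Lemma \ref{lemlower} gives
$$|\tilde g(iy)|\ge\sqrt{1-\frac{\Lambda}{2\pi}}\ge1-\sqrt{\frac\Lambda{2\pi}}=\ve .$$
It follows that $|\gamma_{v_j}-\alpha|<1=|\alpha|$ on $[0,\infty]$, and $w(v_j)=j$ by Rouch\'e's principle.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thmmain} (completed).}
Fix $j$ with $|j|\le k$. By Lemma \ref{lemtest},
$$m_j:=\inf\{E(u):u\in\Sg,\ w(u)=j\}<2\pi .$$
Let $(f_n)$ be a minimizing sequence. It is bounded in $H^{\frac12}((-1,1))$ and equal to $g$ outside $\Omega_a$. By fact (b), after passing to a subsequence, there is a map $u_j$ with $f_n\to u_j$ a.e. and $\|f_n-u_j\|_{L^1}\to0$. Then $|u_j|=1$ a.e., $u_j=g$ outside $\Omega_a$, and Fatou's lemma in \eqref{energy} gives $E(u_j)\le m_j<2\pi$. So $u_j\in\Sg$, and Lemma \ref{lemstable} shows that $w(u_j)=j$. Consequently $E(u_j)=m_j$.

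Next, $u_j$ is a local minimizer of $E$ in $\Eg$ for the $L^1$-distance. Indeed, let $\delta$ be given by Lemma \ref{lemstable} for $u_j$, and let $v\in\Eg$ satisfy $\|v-u_j\|_{L^1}<\delta$. Either $E(v)\ge2\pi>E(u_j)$, or $v\in\Sg$. In the second case $w(v)=j$, whence $E(v)\ge m_j=E(u_j)$.

Now let $\phi$ be as in \eqref{critical} with $\Omega=\Omega_a$, and put $u^t:=(u_j+t\phi)/|u_j+t\phi|$. For small $|t|$, both $u^t$ and $\partial_tu^t$ are Lipschitz functions of $(u_j,\phi)$, uniformly in $t$. Hence $u^t\in\Eg$, and $t\mapsto E(u^t)$ can be differentiated under the integral sign. Since $\|u^t-u_j\|_{L^1}\to0$ as $t\to0$, this function has a local minimum at $t=0$. This proves \eqref{critical}, so $u_j$ is half-harmonic in $\Omega_a$.

The maps $u_{-k},\dots,u_k$ are distinct because $w(u_j)=j$. Finally, $E(u_j)<2\pi$ and fact (c) give $\deg(u_j)=0$. \hfill$\square$

\end{document}
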